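# Sharp large-time behavior of the compressible Navier–Stokes–Poisson system with no-slip walls and large doping profiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the undamped compressible Navier–Stokes–Poisson system in $\mathbb R^3$, in exterior domains and in the half-space, near the steady state of a doping profile of arbitrary size. We prove global stability. For localized doping we find the exact decay rates and explicit asymptotic profiles. In an exterior domain, a charged perturbation decays like $t^{-1/4}$ and its density like $t^{-3/4}$. In the half-space, the wall changes these rates to $t^{-1/2}$ and $t^{-5/4}\sqrt{\log t}$, and the profile is a surface wave. We also characterize the doping profiles for which the linearized decay is exponential, and prove nonlinear exponential decay for them.

## 1. Introduction

Let $\Omega$ be $\mathbb R^3$, a smooth connected exterior domain, or $\mathbb R^3_+=\{(y,x_3):y\in\mathbb R^2,\ x_3>0\}$. Consider
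$$
\begin{gathered}
\rho_t+\operatorname{div}(\rho u)=0,\qquad \rho(u_t+u\cdot\nabla u)+Au+\nabla p(\rho)=\rho\nabla\phi,\qquad \Delta\phi=\rho-b,\\
u=0,\quad \partial_n\phi=0\quad\text{on }\partial\Omega .
\end{gathered}\tag{1}
$$
Here $A=-\mu\Delta-(\nu-\mu)\nabla\operatorname{div}$ with $\mu,\nu>0$, and $p$ is smooth with $p'>0$. The doping profile $b$ is smooth, is bounded together with all its derivatives, and satisfies $\inf b>0$.

Put $h(\rho)=\int_1^\rho p'(s)s^{-1}ds$ and $\gamma=p'(1)$. There is a steady state $(\rho,u,\phi)=(r,0,h(r))$; see Lemma 6. Write
$$
q=\rho-r,\qquad E=\nabla(\phi-h(r)),\qquad X=\|(q,u)\|_{H^2}+\|E\|,\qquad Y=\|q\|_{H^2}+\|\nabla u\|_{H^1},
$$
where $\|\cdot\|$ is the $L^2(\Omega)$ norm. When $q_0\in L^1$, the net charge is $M=\int_\Omega q_0$.

### Previous results

* For $\Omega=\mathbb R^3$, $b=1$ and integrable data, Li, Matsumura and Zhang [2] proved the optimal rates $\|u\|\lesssim t^{-1/4}$ and $\|q\|\lesssim t^{-3/4}$. Wang [3] obtained faster rates under integrability assumptions on the initial field.
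* In $\mathbb R^3$, Tan, Wang and Wang [4] proved global stability for large doping profiles that tend to a constant. Their decay rates require $\|\nabla b\|_{H^4}+\|b-1\|_{L^m}$ to be small for some $1<m<3/2$.
* Exponential decay is known in bounded domains [7], and in exterior domains when a damping term is added [6]. Du and Liu [5] proved global stability for large doping outside a ball with slip conditions.
* For $b=1$, Liu, Wu and Zhong [1] proved global existence for (1) with small $H^3$ data in exterior domains and in the half-space. In exterior domains they obtained the rate $t^{-s/2}$, $s<1/4$, for integrable data. In the half-space they obtained $t^{-s/2}$, $1/2\le s<1$, for data with a finite tangential Sobolev norm of order $-s$. They left optimal rates and matching lower bounds open in both cases.

### New results

**Theorem 1 (every doping profile).** There is $\varepsilon>0$ such that, if $q_0\in H^2$, $u_0\in H^2\cap H^1_0$ and $X(0)\le\varepsilon$, then (1) has a unique global solution with
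$$
q\in C H^2\cap C^1H^1,\qquad u\in CH^2\cap L^2_{\rm loc}H^3,\qquad u_t\in CL^2\cap L^2_{\rm loc}H^1_0,\qquad E\in C^1L^2 .
$$
It satisfies $\sup_tX(t)\lesssim X(0)$.

The remaining theorems concern these solutions, after decreasing $\varepsilon$. The value of $\varepsilon$ depends only on $\Omega,b,p,\mu,\nu$. No $L^1$ norm is assumed small. Asymptotic statements refer to $t\to\infty$.

**Theorem 2 (localized doping).** Let $b-1\in L^1(\Omega)$.

(a) Every solution satisfies $X\to0$ and $Y=O(t^{-1/2})$.

(b) If $q_0,u_0\in L^1$, then $X=O(t^{-1/4})$ and $Y=O(t^{-3/4})$.

(c) If also $|x|q_0\in L^1$ and $M=0$, then $X=O(t^{-3/4})$ and $Y=O(t^{-5/4})$.

The profiles involve two complex constants,
$$
d=\tfrac12(\nu-i\gamma),\qquad \sigma=\sqrt{\mu/8}\,(1+i).
$$

**Theorem 3 (exterior domains and $\mathbb R^3$).** Let $b-1,\ q_0,\ u_0\in L^1(\Omega)$. On $\mathbb R^3$, put $\mathcal G=(4\pi dt)^{-3/2}e^{-|x|^2/(4dt)}$ and $\Psi=\Delta^{-1}\mathcal G$. Then
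$$
\|E+iu-Me^{it}\nabla\Psi\|=o(t^{-1/4}),\qquad \|q-M\operatorname{Re}(e^{it}\mathcal G)\|=o(t^{-3/4}).
$$
If $|x|q_0\in L^1$, these errors are $O(t^{-3/4}\log t)$ and $O(t^{-1})$. In particular,
$$
t^{1/2}(\|u\|^2+\|E\|^2)\to \frac{M^2}{4\pi^{3/2}\sqrt\nu}.
$$
Whenever $M\ne0$, we have $\|u\|\asymp\|E\|\asymp X\asymp t^{-1/4}$ and $\|q\|\asymp Y\asymp t^{-3/4}$.

**Theorem 4 (half-space).** Let $b-1,\ (1+|x|)q_0,\ u_0\in L^1(\mathbb R^3_+)$. Put
$$
\Psi_+(t,x)=-\frac1{2\pi\sqrt{|y|^2+(x_3+\sigma t)^2}} .
$$
Then $X=O(t^{-1/2})$, $Y=O(t^{-1})$, and
$$
\|E+iu-Me^{it}\nabla\Psi_+\|=O\big(t^{-3/4}\sqrt{\log t}\big),\qquad t\,(\|u\|^2+\|E\|^2)\to\frac{M^2}{\pi\sqrt{2\mu}} .
$$
Whenever $M\neq0$,
$$
\|u\|\asymp\|E\|\asymp X\asymp t^{-1/2},\qquad \|q\|\asymp t^{-5/4}\sqrt{\log t}.
$$

Thus the half-space profile is the field of an image charge receding from the wall at the complex speed $\sigma$. It spreads over distances of order $t$, and it depends only on the shear viscosity.

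**Theorem 5 (exponential decay caused by doping).** The linearized system is exponentially stable in the energy norm if and only if there are $R,c>0$ such that
$$
\int_B|e\cdot\nabla b|^2\ge c\quad\text{for every unit vector $e$ and every ball $B\subset\Omega$ of radius $R$.}\tag{ND}
$$
Under (ND), the nonlinear solutions satisfy $X(t)\lesssim e^{-c't}X(0)$ for some $c'>0$.

For example, a lattice-periodic $b$ satisfies (ND) unless it is constant along some direction. A related physical mechanism is the viscous resistivity of inhomogeneous electron fluids [13].

The main new tools are a resolvent estimate at the three frequencies $0,\pm i$ that needs no smallness of $b-1$ (Section 4), and the analysis of the surface wave (Section 8). Section 3 uses the tangential–normal scheme of Matsumura and Nishida [8], arranged as a damping estimate in the spirit of [14]. Comparison with the whole space by cutoffs is classical [9], and our cutoff of the potential is taken from [1].

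## 2. Preliminaries

Let $(\cdot,\cdot)$ be the $L^2$ product and $\|\cdot\|_m$ the $L^m$ norm. Let $a$ be the form of $A$, so that $a(v,v)\asymp\|\nabla v\|^2$ on $H_0^1$. Put $\Sigma=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<1\}$, and write $\|\cdot\|_\Sigma$ for the $L^2(\Sigma)$ norm. Fix a smooth cutoff $\chi$, with bounded derivatives, that vanishes near $\partial\Omega$ and equals $1$ outside $\Sigma$.

Let $\mathbb Q$ be the orthogonal projection of $L^2$ onto $\{\nabla\psi\in L^2:\psi\in L^6\}$. The field of a density $q$ is the element $E_q=\nabla\psi$ of this space with $(E_q,\nabla\varphi)=-(q,\varphi)$ for all $\varphi\in C_c^\infty(\overline\Omega)$, when it exists. It exists for $q\in L^{6/5}$, and $E_{\operatorname{div}f}=\mathbb Qf$ for $f\in H^1_0$.

Cover $\Omega$ by bounded connected Lipschitz cells that have bounded overlap and are translates of finitely many shapes. Take a subordinate partition of unity $\zeta_j$ on $\overline\Omega$ with uniformly bounded derivatives. We use the following standard facts.

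**(F1)** For $f\in H^1$, $\|f\|_6\lesssim\|\nabla f\|$ and $\|f\|\lesssim\|f\|_{H^{-1}}+\|\nabla f\|$. The second inequality follows by compactness on each cell. Also, $\|f\|_\infty\lesssim\|\nabla f\|_{H^1}$ on $H^2$, and $\|f\|_\Sigma\lesssim\|\nabla f\|$ on $H_0^1$.

**(F2)** $\|\nabla E_q\|\lesssim\|q\|$; see [1, Lemmas 2.1 and 2.2].

**(F3)** For $m=0,1$, $v\in H^{m+2}\cap H_0^1$ and $\varpi\in H^{m+1}$,
$$
\|\nabla v\|_{H^{m+1}}+\|\varpi\|_{H^{m+1}}\lesssim\|{-\mu}\Delta v+\nabla\varpi\|_{H^m}+\|\operatorname{div}v\|_{H^{m+1}}+\|\nabla v\|+\|\varpi\| .
$$
Also, $\|\nabla^2v\|\lesssim\|Av\|+\|\nabla v\|$. These follow by summing the local Stokes [10, Ch. IV] and Lamé estimates. On interior cells one subtracts the mean of $v$.

**(F4)** If $q,E_q\in L^2$, then $q=\operatorname{div}\varphi$ for some $\varphi\in H_0^1$ with $\|\varphi\|_{H^1}\lesssim\|q\|+\|E_q\|$. Indeed, each $\operatorname{div}(\zeta_jE_q)$ has mean zero. Apply Bogovskiĭ's operator [10, Ch. III] on each cell and sum.

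We also use the standard $H^2$ local theory, obtained by the transport–parabolic iteration of [11, 12]. It gives a unique solution in the class of Theorem 1, for a time that depends only on an upper bound for $X(0)$ and a positive lower bound for $\rho_0$. As in [1, Lemma 2.8], the field enters the iteration as a lower-order force, controlled by (F2) and $E_t=-\mathbb Q(\rho u)$. The doping contributes only smooth bounded coefficients and lower-order terms.

**Lemma 6.** There is a smooth $r$, bounded with all its derivatives, such that
$$
\Delta h(r)=r-b,\qquad \partial_nr=0,\qquad \inf b\le r\le\sup b .
$$
If $b-1\in L^1$, then $r-1\in W^{1,1}$ and $w:=\sum_{j=1}^3|\nabla^jr|\in L^3$.

*Proof.* Let $I=h([\inf b,\sup b])$ and $K>\max_I(h^{-1})'$. The Neumann resolvent $(K-\Delta)^{-1}$ preserves positivity and has norm $1/K$ on $L^1$ and on $L^\infty$. Hence
$$
\varphi\mapsto(K-\Delta)^{-1}\big(K\varphi-h^{-1}(\varphi)+b\big)
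$$
is a strict $L^\infty$ contraction on $I$-valued functions. Its fixed point is $h(r)$, and local elliptic estimates bound all its derivatives.

If $b-1\in L^1$, the map is also a strict $L^1$ contraction on integrable $I$-valued functions. Thus $h(r)$ and $\Delta h(r)$ are integrable. So is $\nabla h(r)$, by reflection or cutoff, because $\nabla(1-\Delta)^{-1}$ has an integrable kernel on $\mathbb R^3$. Interpolation gives $w\in L^3$. ∎

Put $\kappa=h'(r)$. Let $\mathcal H$ be the complex Hilbert space of pairs $U=(q,v)$ with $q$, $v$ and $E=E_q$ in $L^2$, with norm
$$
|U|^2=\langle U,U\rangle=\int\kappa|q|^2+|E|^2+r|v|^2 .
$$
On $\mathcal V=\{U\in\mathcal H:v\in H_0^1\}$ define
$$
[U]=\|q\|+\|\nabla v\|+\|wv\|+\|E\|_\Sigma+\|\mathbb Q(rv)\|_\Sigma .
$$

## 3. A damping estimate and global existence

**Proposition 7.** There is $\delta>0$ such that every solution $U=(q,u)$ with $X\le\delta$ on $[0,t]$ satisfies
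$$
Y(t)^2\lesssim e^{-ct}X(0)^2+[U(t)]^2+\int_0^te^{-c(t-s)}[U(s)]^2ds.\tag{2}
$$

*Proof.* Put $\pi=p(\rho)-p(r)$ and $K=rp'(r)$. Then $\|\pi\|_{H^m}\asymp\|q\|_{H^m}$ for $m=0,1,2$, and
$$
(\partial_t+u\cdot\nabla)\pi+K\operatorname{div}u=g:=-u\cdot\nabla p(r)-(\rho p'(\rho)-K)\operatorname{div}u,\tag{3}
$$
$$
Au+\nabla\pi=G:=-\rho(u_t-E)-\rho u\cdot\nabla u+q\nabla h(r).\tag{4}
$$
Set
$$
\ell=[U]+\|q\|_{H^1}+\|\nabla u\|_{H^1},\qquad D=\|q\|_{H^2}+\|\nabla u\|_{H^2}.
$$

*Time derivative.* Let $z=u_t-\chi E\in H_0^1$. The equations, (F1) and (F2) give $\|q_t\|_{H^1}\lesssim\delta$ and
$$
\|u_t-E\|+\|z\|+\|q_t\|+\|\pi_t\|+\|\nabla(\chi E)\|+\|(1-\chi)E_t\|\lesssim\ell .
$$
Differentiating (4) in time gives
$$
\rho z_t+Az=-A(\chi E)+\rho(1-\chi)E_t-q_t(u_t-E)-(\rho u\cdot\nabla u)_t-\nabla\pi_t+q_t\nabla h(r).
$$
Test with $z$. We have $\|(\rho u\cdot\nabla u)_t\|\lesssim\ell+\|\nabla z\|$. The integrals of $q_t(u_t-E)\cdot z$ and $q_t|z|^2$ are $O(\|q_t\|_3\,\ell\,\|z\|_6)$. Every error is therefore $O(\ell^2+\ell\|\nabla z\|)$, so
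$$
\frac{d}{dt}\int\rho|z|^2+c\|\nabla z\|^2\lesssim\ell^2.\tag{5}
$$
With $e=\ell+\|\nabla z\|+\delta D$, we also have $\|G\|_{H^1}+\|g\|_{H^2}\lesssim e$.

*Space derivatives.* Let $N$ be an extension of the unit normal that is bounded with all its derivatives. If $\Omega=\mathbb R^3$, take $N=0$. The vector fields $Z_j=\partial_j-N_j\partial_N$ are tangent to $\partial\Omega$. Modulo first derivatives, all second derivatives are combinations of the operators in
$$
\mathcal Z_0=\{Z_iZ_j\},\qquad \mathcal Z_1=\{Z_j\partial_N\},\qquad \mathcal Z_2=\{\partial_N^2\}.
$$
For each such operator $L$, Sobolev's inequalities give $\|[L,u\cdot\nabla]\pi\|\lesssim\delta D$. The transport energy identity for (3), which has no boundary flux, yields
$$
\frac12\frac d{dt}\int K^{-1}|L\pi|^2+(L\operatorname{div}u,L\pi)\lesssim eD.\tag{6}
$$
Define $\Pi_m=\sum_{\mathcal Z_m}\int K^{-1}|L\pi|^2$ and
$$
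S_0=\sum_{\mathcal Z_0}\|\nabla Lu\|^2,\qquad S_m=\sum_{\mathcal Z_m}\|L\operatorname{div}u\|^2\quad(m=1,2).
$$

For $L\in\mathcal Z_0$, apply $L$ to (4) and test with $Lu\in H_0^1$. The commutators and $LG$ are $O(e)$ in $H^{-1}$. Hence
$$
(L\operatorname{div}u,L\pi)\ge c\|\nabla Lu\|^2-CeD .
$$

The $N$-component of (4) is
$$
\partial_N(\pi-\nu\operatorname{div}u)=N\cdot G+\mu\sum_{i,j}(N_iZ_j-N_jZ_i)\partial_ju_i .
$$
It follows that $\|L\pi-\nu L\operatorname{div}u\|^2$ is $O(S_0+e^2)$ for $L\in\mathcal Z_1$, and is $O(\sum_j\|\nabla^2Z_ju\|^2+e^2)$ for $L\in\mathcal Z_2$.

Put $\varpi=\pi-(\nu-\mu)\operatorname{div}u$. Apply (F3) to $(Z_ju,Z_j\varpi)$ with $m=0$, and to $(u,\varpi)$ with $m=1$. This gives
$$
\|\nabla^2Z_ju\|^2\lesssim S_0+S_1+e^2,\qquad D^2\lesssim S_0+S_1+S_2+e^2 .
$$
Thus (6) implies
$$
\Pi_m'+cS_m\lesssim\sum_{j<m}S_j+e(e+D),\qquad m=0,1,2.
$$
Let $\Pi=\Pi_0+\eta\Pi_1+\eta^2\Pi_2$. Choosing first $\eta$ and then $\delta$ small, we get $\Pi'+cD^2\lesssim\ell^2+\|\nabla z\|^2$.

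*Conclusion.* Let $\mathcal F=\Pi+C_1\int\rho|z|^2$ with $C_1$ large. By (5) and the interpolation inequality $\ell\le\epsilon D+C_\epsilon[U]$,
$$
\mathcal F'+cD^2\lesssim[U]^2 .
$$
We have $\mathcal F\lesssim D^2+[U]^2$ and $\mathcal F(0)\lesssim X(0)^2$. Finally, (4) and the Lamé estimate give $Y^2\lesssim\mathcal F+[U]^2$. Gronwall's inequality proves (2). ∎

*Proof of Theorem 1.* Testing the momentum equation with $u$ gives
$$
\frac d{dt}\int\Big(\tfrac12\rho|u|^2+\int_r^\rho(h(s)-h(r))\,ds+\tfrac12|E|^2\Big)+a(u,u)=0 .
$$
So $|U(t)|\lesssim X(0)$ as long as $X\le\delta$. Since $[U]\le\epsilon Y+C_\epsilon|U|$, estimate (2) then gives $\sup X\lesssim X(0)$. For small $X(0)$, the bound $X\le\delta$ persists, and the local solution continues globally. ∎

## 4. The linearized semigroup

The linearization of (1) is $U_t=\mathcal LU$, where
$$
\mathcal L(q,v)=\big(-\operatorname{div}(rv),\ -r^{-1}Av-\nabla(\kappa q)+E_q\big).
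$$
Put $\mathfrak b(q,v)=(\kappa q,\operatorname{div}(rv))+(E_q,rv)$. Then $-\mathcal L$ is the operator associated with the form
$$
\mathfrak a(U,U')=a(v,v')-\mathfrak b(q,v')+\overline{\mathfrak b(q',v)}
$$
on $\mathcal V$. This form is bounded on $\mathcal V$, and $\operatorname{Re}\mathfrak a(U,U)=a(v,v)$. It is therefore closed and sectorial, and $\mathcal L$ generates an analytic semigroup $T(t)$ that is contractive for $t\ge0$.

The adjoint is $T(t)^*=\Theta T(t)\Theta$, where $\Theta(q,v)=(q,-v)$. So $T^*$ satisfies the same estimates as $T$.

**Proposition 8.** If $b-1\in L^1$, then
$$
[T(t)F]\lesssim t^{-1/2}|F|\qquad(t>0).\tag{7}
$$
If (ND) holds, then $|T(t)F|+t^{1/2}[T(t)F]\lesssim e^{-ct}|F|$.

*Proof.* Let $\operatorname{Re}\lambda>0$ and $(\lambda-\mathcal L)U=F=(f,g)$. Then
$$
\lambda q+\operatorname{div}(rv)=f,\qquad \lambda E+\mathbb Q(rv)=E_f,\qquad \lambda v-E+r^{-1}Av+\nabla(\kappa q)=g.\tag{8}
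$$
Put $\mathcal R=|F||U|+|F|^2$. The real part of $\lambda|U|^2+\mathfrak a(U,U)=\langle F,U\rangle$ gives
$$
\|\nabla v\|^2\lesssim|F||U| .
$$
For $|\lambda|\ge\Lambda$ with $\Lambda$ large, sectoriality gives $|\lambda||U|+|\lambda|^{1/2}[U]\lesssim|F|$. Assume from now on that $|\lambda|\le\Lambda$.

*Step 1: small $\lambda$.* Write $P=\int\kappa|q|^2+|E|^2$ and $K=\int r|v|^2$. Test the last equation of (8) with the field $\varphi$ of (F4). Since $\mathbb Q\varphi=E$, we obtain $P\lesssim\mathcal R+|\lambda|^2K$.

Next, pair the resolvent equation with $(0,v)$, and add the conjugate of its pairing with $(q,0)$. The terms $\mathfrak b(q,v)$ cancel, leaving $\lambda K+\bar\lambda P=O(\mathcal R)$. So for some small $\lambda_0>0$,
$$
P+|\lambda|K\lesssim\mathcal R\qquad(|\lambda|\le\lambda_0).\tag{9}
$$

*Step 2: the density for $|\lambda|\ge\lambda_0$.* The first equation of (8) and (F1) give $\|q\|_\Sigma^2\lesssim\mathcal R$. The divergence of the last equation is
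$$
q-\Delta(\kappa q)=\lambda\operatorname{div}v+\operatorname{div}(r^{-1}Av-g).
$$
Hence $(\kappa^{-1}-\Delta)(\chi\kappa q)$ is $O(\mathcal R^{1/2})$ in $H^{-2}(\mathbb R^3)$, where we extend $\kappa$ by $1$. The operator $\kappa^{-1}-\Delta$ is an isomorphism $H^2\to L^2$, and by duality also $L^2\to H^{-2}$. Thus $\|q\|^2\lesssim\mathcal R$.

*Step 3: velocity and field.* Let $z=\lambda v-E$. By (8), $\|z\|_{H^{-1}}^2\lesssim\mathcal R$. By (F2), $\|\nabla z\|^2\lesssim\mathcal R$. Using (F1), and then the first two equations of (8), we obtain
$$
\|q\|^2+\|\nabla v\|^2+\|z\|^2+\|\operatorname{div}(rv)\|^2+\|E\|_\Sigma^2+\|\mathbb Q(rv)\|_\Sigma^2\lesssim\mathcal R.\tag{10}
$$
This holds for every doping profile and all $|\lambda|\le\Lambda$.

*Step 4: localized doping.* Now $w\in L^3$, so (10) gives $[U]^2\lesssim\mathcal R$. By (8) and (10),
$$
(rz,v)=(rg,v)-a(v,v)+(\kappa q,\operatorname{div}(rv))=O(\mathcal R).
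$$
Hence $(rz,E)=\bar\lambda(rz,v)-(rz,z)=O(\mathcal R)$. Test the second equation of (8) with $E$, multiply by $\lambda$, and substitute $\lambda v=E+z$. This gives
$$
\int(\lambda^2+r)|E|^2=O(\mathcal R).
$$
Since $\int|r-1||E|^2\le\|r-1\|_{3/2}\|E\|_6^2\lesssim\|q\|^2$, we conclude that $|\lambda^2+1|\,\|E\|^2\lesssim\mathcal R$.

Let $\operatorname{gap}\lambda=\operatorname{dist}(\lambda,\{0,i,-i\})$. Together with (9) and (10), the last bound gives $(\operatorname{gap}\lambda)|U|^2\lesssim\mathcal R$. Therefore
$$
|U|\lesssim(\operatorname{gap}\lambda)^{-1}|F|,\qquad [U]\lesssim(\operatorname{gap}\lambda)^{-1/2}|F| .
$$
By a Neumann series, both bounds extend to all $\lambda\ne0,\pm i$ on or to the right of the curve $\lambda=is-c\operatorname{gap}(is)$, $s\in\mathbb R$. Represent $T(t)$ by its Dunford integral on this curve, indented to the right at $0,\pm i$. The contributions of the indentations tend to zero in $[\cdot]$ as they shrink. Hence
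$$
[T(t)F]\lesssim|F|\int_{\mathbb R}e^{-ct\operatorname{gap}(is)}\operatorname{gap}(is)^{-1/2}ds\lesssim t^{-1/2}|F| .
$$

*Step 5: condition (ND).* For a unit vector $e$,
$$
\partial_eb=\partial_er-\Delta(\kappa\,\partial_er).\tag{11}
$$
All derivatives of $r$ are bounded, so interpolation gives $\|\partial_eb\|_{L^2(B)}\lesssim\|\partial_er\|_{L^2(B)}^{1/2}$. Thus $r$ also satisfies (ND).

On each ball $B$, apply this lower bound to the real and imaginary parts of the mean of $v$, and use Poincaré's inequality. Near $\partial\Omega$, use $v|_{\partial\Omega}=0$. Summing, we get
$$
\|v\|\lesssim\|\nabla v\|+\|v\cdot\nabla r\|\lesssim\|\nabla v\|+\|\operatorname{div}(rv)\| .
$$
Now (10) gives $|U|^2\lesssim\mathcal R$. The resolvent is therefore uniformly bounded for $\operatorname{Re}\lambda>0$, and analyticity gives the stated decay. ∎

## 5. The endpoint decay estimate

In this section $b-1\in L^1$. A hat denotes the Fourier transform in $y=(x_1,x_2)$, with dual variable $\xi$, and $k=|\xi|$.

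Let $\|\cdot\|_*$ be the norm of $L^2+L^\infty$. In the half-space we use instead the stronger norm
$$
\|f\|_*=\inf_{f=f_1+f_2}\big(\|f_1\|+\|f_2\|_{\mathcal W}\big),\qquad \|f\|_{\mathcal W}=\int\sup_{x_3}|\hat f(\xi,x_3)|\,d\xi .
$$
In all cases $\|f\|_*\lesssim\|\nabla f\|$ on $H^1$. For $L^2+L^\infty$ this is Sobolev's inequality. In the half-space, put the frequencies $k>1$ in $L^2$, and use $\sup_{x_3}|\hat f|\lesssim k^{-1/2}\|\widehat{\nabla f}\|_{L^2_{x_3}}$ for $k\le1$.

Set $\|U\|_*=\|(q,E,v)\|_*$. Then
$$
\|U\|_*\lesssim\min(|U|,[U]).\tag{12}
$$
We call $F\in\mathcal H$ *neutral*, and write $F\in\mathcal N$, if
$$
|F|_{\mathcal N}:=\sup\{|\langle F,U\rangle|:\|U\|_*\le1\}<\infty .
$$

**Lemma 9.**

(i) $|(0,g)|_{\mathcal N}\lesssim\|g\|_{L^1\cap L^2}$.

(ii) If $f\in H^1_0$, then $|(\operatorname{div}f,0)|_{\mathcal N}\lesssim\|(f,\operatorname{div}f)\|_{L^1\cap L^2}$.

(iii) If $\int f=0$, then $|(f,0)|_{\mathcal N}\lesssim\|f\|+\|(1+|x|)f\|_1$.

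(iv) In the half-space, $|(f,g)|_{\mathcal N}\lesssim1$ if $\hat f,\hat g$ vanish for $k>1$ and
$$
|\hat f|\lesssim e^{-cx_3},\qquad \Big|\int_0^\infty\hat f\,dx_3\Big|\lesssim k,\qquad |\hat g|\lesssim e^{-cx_3}+ke^{-kx_3}.
$$

*Proof.* We have $\langle(f,g),U\rangle=(\kappa f,q)+(E_f,E)+(rg,v)$. Parts (i) and (ii) follow at once.

Write $E=\nabla\psi$, so that $(E_f,E)=-(f,\psi)$. Local Neumann regularity and the embedding $H^2\subset L^\infty$ bound the oscillation of $\psi$ on each cell by $C\|U\|_*$. Chaining cells gives
$$
|\psi(x)-\psi(x')|\lesssim(1+|x-x'|)\|U\|_*,\tag{13}
$$
which proves (iii).

For (iv), let $\psi_1=\int_0^1\hat\psi\,dx_3$. Then $k|\psi_1|\le\int_0^1|\hat E|\,dx_3$ and $|\hat\psi(x_3)-\psi_1|\le\int_0^{1+x_3}|\hat E|$. Hence
$$
\Big|\int\hat f\,\overline{\hat\psi}\,dx_3\Big|\lesssim\int e^{-cx_3}|\hat E|\,dx_3 .
$$
Integration over $k\le1$ bounds $|(f,\psi)|$ by $C\|E\|_*$.

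The functions $\hat f,\hat g$ are bounded in $L^1_{x_3}\cap L^2_{x_3}$ uniformly in $\xi$, which controls $(f,q)$ and $(g,v)$. Finally, $f$ and $g$ are bounded, so $(\kappa-\gamma)f$ and $(r-1)g$ are bounded in $L^1\cap L^2$. ∎

### The flat problem

Let $\Omega_0=\mathbb R^3_+$ if $\Omega$ is the half-space, and $\Omega_0=\mathbb R^3$ otherwise. The objects $\mathcal H_0,\mathcal V_0,\mathcal L_0,T_0,\mathbb Q_0$ refer to $\Omega_0$ with $b=1$. For $W=(q,v)\in\mathcal V_0$, put
$$
\dot E=\nabla\dot\psi=-\mathbb Q_0v,\qquad \{W\}=\|(q,E,\dot E,v,\nabla v)\|_* .
$$

**Lemma 10.** $\{T_0(t)W_0\}\lesssim t^{-3/4}|W_0|$ for $t>0$.

*Proof.* Take $|W_0|=1$ and $W=T_0(t)W_0$. For $t\le1$ the claim follows from (7). Let $t\ge1$.

For dyadic $l\le1$, let $P_l$ project onto $l/2<k\le l$. It commutes with $T_0$. By (F2), $l|P_lW|\lesssim[P_lW]$. So (7) bounds the norm of $T_0(t)P_l$ by $C/(l\sqrt t)$, and the semigroup property improves this to $Ce^{-cl^2t}$. In the same way, the part with $k>1$ decays exponentially in $\mathcal V_0$. By (7) and analyticity,
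$$
|P_lW|+|P_lW_t|+t^{1/2}\big([P_lW]+[P_lW_t]\big)\lesssim e^{-cl^2t}.
$$

Let $\tau=(\mu\partial_3v_1,\ \mu\partial_3v_2,\ \nu\partial_3v_3-\gamma q)$. By the momentum equation, $\partial_3\tau$ equals $v_t-E$ plus tangential derivatives of $q$ and $\nabla v$. For $f\in\{E,\dot E,v,\nabla_yv,\tau\}$, the Cauchy–Schwarz inequality in $\xi$ therefore gives
$$
\|P_lf\|_{\mathcal W}\lesssim l\,\|P_lf\|^{1/2}\|\partial_3P_lf\|^{1/2}\lesssim l\,t^{-1/4}e^{-cl^2t}.
$$
Summing over $l$ gives $\|f\|_*\lesssim t^{-3/4}$.

Finally, $\nu q_t+\gamma q=-\tau_3-\nu(\partial_1v_1+\partial_2v_2)$. Integrating this equation from time $1$ gives $\|q\|_*\lesssim t^{-3/4}$. The bound on $\tau$ then controls $\partial_3v$. ∎

### Comparison with the flat problem

If $\Omega=\Omega_0$, let $J$ be the identity and $\zeta=1$.

If $\Omega$ is exterior, fix a closed spherical shell $\mathcal K\subset\Omega$ around the obstacle. Take a smooth $\zeta$ that vanishes in the ball enclosed by the shell and equals $1$ beyond the shell. Let $\psi^\circ$ denote $\psi$ minus its mean over $\mathcal K$, and put
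$$
JW=(q_J,\zeta v),\qquad q_J=\Delta(\zeta\psi^\circ).
$$
The field of $q_J$ is $\zeta E+\psi^\circ\nabla\zeta$. By Poincaré's inequality, $J$ is bounded $\mathcal H_0\to\mathcal H$, bounded $\mathcal V_0\to\mathcal V$, and bounded for $\|\cdot\|_*$.

**Lemma 11.** For $W\in D(\mathcal L_0)$, the defect $R=(J\mathcal L_0-\mathcal LJ)W\in\mathcal V'$ satisfies
$$
|\langle R,U\rangle|\lesssim\{W\}\,[U]\qquad(U\in\mathcal V).\tag{14}
$$
For smooth $W$,
$$
|R|_{\mathcal N}\lesssim\|(q,v)\|_{W^{2,\infty}}+\|(E,\nabla E,\dot E)\|_{L^\infty(\mathcal K)},\tag{15}
$$
where $\mathcal K=\emptyset$ if $\Omega=\Omega_0$.

*Proof.* The components of $R$ are
$$
\begin{aligned}
R_q&=\big[\nabla\zeta\cdot(v+\dot E)+\operatorname{div}(\dot\psi^\circ\nabla\zeta)\big]+\operatorname{div}((r-1)\zeta v),\\
R_v&=r^{-1}A(\zeta v)-\zeta Av+\nabla(\kappa q_J)-\gamma\zeta\nabla q-\psi^\circ\nabla\zeta .
\end{aligned}
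$$
Let $\omega=|r-1|+|\nabla r|+1_{\mathcal K}$, which lies in $L^1\cap L^\infty$. Multiplication by $\omega$ maps $L^2+L^\infty$ boundedly into $L^1\cap L^2$.

The bracket in $R_q$ is supported in $\mathcal K$. It has mean zero because $v+\dot E$ is divergence-free on $\mathbb R^3$. By Lemma 9(ii) and (iii), $|(R_q,0)|_{\mathcal N}$ is bounded by $C\{W\}$, and also by the right side of (15).

The product rule gives $rR_v=g_0+\operatorname{div}g_1$, with
$$
|g_0|+|g_1|\lesssim\omega(|q|+|v|+|\nabla v|)+1_{\mathcal K}(|E|+|\psi^\circ|).
$$
Thus $\|g_0\|_{6/5}+\|g_1\|\lesssim\{W\}$. With (12) and (F1), this proves (14).

Finally, $|R_v|$ is bounded pointwise by $\omega$ times the right side of (15). Lemma 9(i) completes the proof. ∎

**Proposition 12.** For $t>0$,
$$
\|T(t)F\|_*\lesssim(1+t)^{-3/4}|F|,\qquad |T(t)F|+t^{1/2}[T(t)F]\lesssim(1+t)^{-3/4}|F|_{\mathcal N},\tag{16}
$$
$$
|T(t)F|+t^{1/2}[T(t)F]\lesssim(1+t)^{-1/4}\|F\|_{L^1\cap L^2}.\tag{17}
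$$

*Proof.* Let $m(t)=\sup_{|F|\le1}\|T(t)F\|_*$. By (7) and (12), $m(t)\lesssim(1+t)^{-1/2}$. By duality, $|T(t)F|\le m(t)|F|_{\mathcal N}$.

Given $|F|\le1$, let $W_0\in\mathcal H_0$ be its extension by zero, and put $W=T_0(t)W_0$. The pair $F-JW_0$ has fixed compact support, and its density $\Delta((1-\zeta)\psi_0^\circ)$ has mean zero. So $|F-JW_0|_{\mathcal N}\lesssim1$.

Let $R(s)$ be the defect of $W(s)$. Differentiating $\langle JW(s),T(t-s)^*U\rangle$ in $s$ gives
$$
T(t)F=JW(t)+T(t)(F-JW_0)-\int_0^tT(\tau)R(t-\tau)\,d\tau ,
$$
where $T$ acts on $\mathcal V'$ by duality. By (7), (14) and Lemma 10,
$$
|T(\tau/2)R(t-\tau)|\lesssim\tau^{-1/2}(t-\tau)^{-3/4}.
$$
Consequently,
$$
m(t)\lesssim t^{-3/4}+t^{-1/2}m(t/2)+\int_0^tm(\tau/2)\,\tau^{-1/2}(t-\tau)^{-3/4}d\tau .
$$
Inserting $m\lesssim(1+t)^{-1/2}$ gives $m\lesssim(1+t)^{-3/4}\log(2+t)$. Inserting this new bound gives $m\lesssim(1+t)^{-3/4}$. Duality and (7) give the rest of (16).

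For (17), average (13) over $x'\in\Omega\cap B_L(x)$ with $L\ge1$, and use $\|\psi\|_6\lesssim|U|$. This gives
$$
\|\psi\|_\infty\lesssim L\|U\|_*+L^{-1/2}|U| .
$$
For $U=T(t)^*U'$ and $L=(1+t)^{1/2}$, we obtain $\|\psi\|_\infty+\|U\|_*\lesssim(1+t)^{-1/4}|U'|$. Duality and (7) prove (17). ∎

We will use the following consequence of (16) and Duhamel's formula. Suppose that $Z_t=\mathcal LZ+R$ and $Z(0)\in\mathcal N$. Then
$$
|R|_{\mathcal N}\lesssim(1+t)^{-1}\ \Longrightarrow\ |Z|=O(t^{-3/4}\log t),\quad [Z]=O(t^{-1}),\tag{18}
$$
$$
|R|_{\mathcal N}\lesssim(1+t)^{-3/2}\ \Longrightarrow\ |Z|=O(t^{-3/4}),\quad [Z]=O(t^{-5/4}).\tag{19}
$$

## 6. Nonlinear decay: proofs of Theorems 2 and 5

A solution $U=(q,u)$ of (1) satisfies $U_t=\mathcal LU+Q$, where
$$
Q=\Big(-\operatorname{div}(qu),\ -u\cdot\nabla u+(r^{-1}-\rho^{-1})Au-\nabla\big(h(\rho)-h(r)-\kappa q\big)\Big).
$$
The product $qu$ and both components of $Q$ are $O(XY)$ in $L^1\cap L^2$. Hence $|Q|\lesssim XY$. If $b-1\in L^1$, Lemma 9 also gives $|Q|_{\mathcal N}\lesssim XY$.

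**Proposition 13.** Let $b-1\in L^1$ and $\vartheta\in\{0,\frac14,\frac12,\frac34\}$. If $|T(t)U_0|=O(t^{-\vartheta})$, then $X=O(t^{-\vartheta})$ and $Y=O(t^{-\vartheta-1/2})$. Moreover, $Z=U-T(t)U_0$ satisfies:

* $|Z|=O(t^{-1/4})$ if $\vartheta=0$;
* the conclusion of (18) if $\vartheta=\frac14$;
* the conclusion of (19) if $\vartheta\ge\frac12$.

*Proof.* Put $\vartheta'=\vartheta+\frac12$ and $S(t)=\sup_{s\le t}(1+s)^{\vartheta'}Y(s)$. By (7), $[T(t)U_0]=O(t^{-\vartheta'})$. Since $\vartheta'\le\frac54$,
$$
\int_0^t(t-s)^{-1/2}(1+t-s)^{-3/4}(1+s)^{-\vartheta'}ds\lesssim(1+t)^{-\vartheta'}.
$$
For $t\ge1$, Duhamel's formula, (16) and $X\lesssim\varepsilon$ give
$$
(1+t)^{\vartheta'}[U(t)]\le C_{U_0}+C\varepsilon S(t),
$$
with $C$ independent of the data. For $t\le1$ the same bound follows from Theorem 1. By (2), $S\le C'_{U_0}+C'\varepsilon S$. So $S$ is bounded when $\varepsilon$ is small.

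It follows that
$$
|Z(t)|\lesssim\int_0^t(1+t-s)^{-3/4}(1+s)^{-\vartheta'}ds .
$$
This is $O(t^{-\vartheta})$ in each case, and is $O(t^{-1/4})$ when $\vartheta=0$. Hence $X\lesssim|U|+Y=O(t^{-\vartheta})$, and $|Q|_{\mathcal N}\lesssim(1+t)^{-2\vartheta-1/2}$. Now apply (18) or (19). ∎

*Proof of Theorem 2.* By (F4) and Lemma 9(i) and (ii), $\mathcal N$ is dense in $\mathcal H$. So $T(t)U_0\to0$ for every $U_0$, and (a) is the case $\vartheta=0$. Part (b) follows from (17), with $\vartheta=\frac14$. In (c) we have $U_0\in\mathcal N$, and we take $\vartheta=\frac34$. ∎

*Proof of Theorem 5.* Assume (ND). Proposition 8 gives linear exponential stability. For $t\ge1$ it also gives
$$
|U(t)|+[U(t)]\lesssim e^{-ct}X(0)+\varepsilon\int_0^t\big(1+(t-s)^{-1/2}\big)e^{-c(t-s)}Y(s)\,ds .
$$
Combine this with (2) as above, using the weight $e^{c't}$ with $c'$ small. We obtain $X\lesssim e^{-c't}X(0)$.

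Suppose now that (ND) fails. Then there are balls $B_n(x_n)\subset\Omega$ and unit vectors $e_n$ with $\int_{B_n(x_n)}|\partial_{e_n}b|^2\to0$. Along a subsequence, $e_n\to e$ and $r(\cdot+x_n)\to r_\infty$ in $C^\infty_{\rm loc}(\mathbb R^3)$. By (11), $f=h'(r_\infty)\partial_er_\infty$ is a bounded solution of $\Delta f=f/h'(r_\infty)$. The maximum principle gives $\partial_er_\infty=0$.

Take nonzero test functions $\varphi_1,\varphi_2$, and let $v$ be the $L^2$ normalization of
$$
e\,\varphi_1(x_\perp/L_1)\,\varphi_2(e\cdot x/L_2),
$$
where $x_\perp$ is the component of $x$ orthogonal to $e$. For fixed $L_1$, both $\operatorname{div}(r_\infty v)$ and $\mathbb Q_{\mathbb R^3}(r_\infty v)$ tend to zero in $L^2$ as $L_2\to\infty$. For the second, use dominated convergence with the multiplier of $\nabla\Delta^{-1}\partial_e$. Also, $\|Av\|\to0$ as $L_1,L_2\to\infty$.

For $f$ supported in $\Omega$, extension of potentials gives $\|\mathbb Qf\|\lesssim\|\mathbb Q_{\mathbb R^3}f\|$. Thus $|\mathcal L(0,v(\cdot-x_n))|$ can be made arbitrarily small. So $0$ lies in the spectrum of $\mathcal L$, and $T$ is not exponentially stable. ∎

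## 7. Proof of Theorem 3

In this section only, hats denote the Fourier transform on $\mathbb R^3$. Let $\eta$ be a smooth real radial cutoff with small support that equals $1$ near $0$. Let $\lambda(\xi)$ be the root near $i$ of $\lambda^2+\nu|\xi|^2\lambda+1+\gamma|\xi|^2=0$. Then
$$
\operatorname{Re}\lambda=-\tfrac\nu2|\xi|^2,\qquad \lambda=i-d|\xi|^2+O(|\xi|^4).
$$
The formulas
$$
\hat q_W=\eta e^{\lambda t},\qquad \hat E_W=-i\xi|\xi|^{-2}\hat q_W,\qquad \hat v_W=-\lambda\hat E_W
$$
define a solution of $W_t=\mathcal L_0W$. By Plancherel's theorem,
$$
\|E_W-e^{it}\nabla\Psi\|+\|v_W+ie^{it}\nabla\Psi\|+\|q_W-e^{it}\mathcal G\|=O(t^{-5/4}).
$$
The right side of (15) is bounded by
$$
C\int|\eta|\,|\xi|^{-1}e^{-\nu|\xi|^2t/2}d\xi\lesssim(1+t)^{-1}.
$$
For the same reason, the density, field and velocity of $JW$ differ from those of $W$ by $O(t^{-1})$ in $L^2(\Omega)$.

Both components of $\operatorname{Re}W(0)$ are Schwartz functions; the velocity has transform $-\frac{i\nu}2\xi\eta$. The density of $\operatorname{Re}JW(0)$ has integral $1$. If $|x|q_0\in L^1$, Lemma 9 therefore gives $U_0-M\operatorname{Re}JW(0)\in\mathcal N$. So (18) applies to $T(t)U_0-M\operatorname{Re}JW(t)$. Proposition 13 with $\vartheta=\frac14$ gives the same bounds for $U-T(t)U_0$. This proves the quantitative statement.

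For general $q_0\in L^1$, approximate $q_0$ in $L^1\cap L^2$ by compactly supported functions with the same integral, and apply (17) to the difference. The linear errors are then $o(t^{-1/4})$ and $o(t^{-3/4})$. Proposition 13 transfers them to $U$.

Finally,
$$
\|\nabla\Psi(t)\|_{L^2(\mathbb R^3)}^2=(2\pi)^{-3}\int|\xi|^{-2}e^{-\nu|\xi|^2t}d\xi=\frac1{4\pi^{3/2}\sqrt{\nu t}},
$$
and the obstacle contributes only $O(t^{-2})$. Since $d\notin\mathbb R$, the real and imaginary parts of $\nabla\Psi(1)$ are linearly independent. The same holds for $\mathcal G(1)$. Hence $\|\operatorname{Re}(e^{i\theta}\nabla\Psi(1))\|$ and $\|\operatorname{Re}(e^{i\theta}\mathcal G(1))\|$ are bounded below uniformly in $\theta$. Scaling gives the separate lower bounds for $E$, $u$ and $q$. ∎

## 8. Proof of Theorem 4

We return to the tangential Fourier transform, so $\nabla$ acts as $(i\xi,\partial_3)$. We construct the flat response to a unit charge injected at the wall, at time frequencies near $\lambda=i$.

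### Step 1. An explicit family of solutions

Fix $0<\epsilon<\pi/8$ with $|\arg d|+3\epsilon<\pi/2$. Choose $\delta$ small and then $k_0\ll\delta$. For $0<k\le k_0$, let $\lambda=i+z$ with $z$ in
$$
S_k=\big\{|z|\le\delta:\ z':=z+\delta k^2\ne0,\ \ |\arg z'|\le\tfrac\pi2+\epsilon\big\}.
$$
Using principal square roots, define
$$
\alpha^2=k^2+\frac{\lambda^2+1}{\gamma+\nu\lambda},\qquad \beta^2=k^2+\frac\lambda\mu,\qquad B=\frac{2\lambda}{(\gamma+\nu\lambda)(\alpha+k)(\alpha-k^2/\beta)-k/\beta}.
$$
We have $\alpha^2=k^2+z'/d+O(\delta(k^2+|z'|))$ and $|\arg(z'/d)|\le\pi-2\epsilon$. The angle between $z'$ and $\sigma$ is at most $3\pi/4+\epsilon$. Therefore
$$
\operatorname{Re}\alpha\asymp|\alpha|\asymp k+|z|^{1/2},\qquad \operatorname{Re}\beta\asymp1,\qquad |z+\sigma k|\asymp|z|+k .
$$
Moreover, $-1/\beta=2i\sigma+O(|\alpha|^2)$. The denominator of $B$ is thus
$$
\lambda^2+1-k/\beta+O(k|\alpha|)=2i(z+\sigma k)+O(|z|^2+k|\alpha|).
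$$
It does not vanish on $S_k$, and
$$
B=\frac{1+O(|\alpha|)}{z+\sigma k}.\tag{20}
$$

Let $\Xi(x_3)=\int_0^{x_3}e^{-\alpha s-k(x_3-s)}ds$, so that $\Xi'=e^{-\alpha x_3}-k\Xi$. Set
$$
\tilde q=B(\alpha+k)e^{-\alpha x_3},\qquad \tilde\psi=-B(k^{-1}e^{-kx_3}+\Xi),\qquad \Phi=\tilde\psi-(\gamma+\nu\lambda)\tilde q,
$$
$$
\lambda\tilde v=\nabla\Phi-\Phi(0)\,(i\xi,-k^2/\beta)\,e^{-\beta x_3}.
$$
Then $\Delta\tilde\psi=\tilde q$, $\partial_3\tilde\psi(0)=0$ and $\Delta\Phi=-\lambda^2\tilde q$. The last term in $\lambda\tilde v$ is a Stokes boundary layer: it is divergence-free and is annihilated by $\lambda-\mu\Delta$. It follows that
$$
\lambda\tilde q+\operatorname{div}\tilde v=0,\qquad (\lambda+A)\tilde v+\gamma\nabla\tilde q-\nabla\tilde\psi=0 .
$$
At $x_3=0$ the tangential part of $\tilde v$ vanishes. The definition of $B$ gives $\lambda\tilde v_3(0)=\Phi'(0)+k^2\Phi(0)/\beta=2\lambda$. Hence $\tilde v(0)=2e_3$.

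### Step 2. An approximate solution with unit charge

Let $\eta(\xi)$ be a smooth real radial cutoff, supported in $k\le k_0$ and equal to $1$ near $0$. Define real elements $U_*=(q_*,0)$ and $V_*=(0,v_*)$ of $D(\mathcal L_0)$ by
$$
\hat q_*=\eta e^{-x_3},\qquad \hat v_*=\eta\,(-i\xi/k,1)\,(e^{-kx_3}-e^{-x_3}).
$$
Write $\equiv$ for equality modulo $\mathcal N$.

The potential of $q_*$ has transform $\eta(1-k^2)^{-1}(e^{-x_3}-k^{-1}e^{-kx_3})$. Also, $\widehat{\operatorname{div}v_*}=(1-k)\hat q_*$ and $|\widehat{Av_*}|\lesssim e^{-x_3}$. Lemma 9(iv) gives
$$
\mathcal L_0U_*\equiv V_*,\qquad \mathcal L_0V_*\equiv-U_* .
$$
Put $B_0=2\lambda/(\lambda^2+1)$ and $W^0_\lambda=B_0(U_*+\lambda^{-1}V_*)$. Then $(\lambda-\mathcal L_0)W_\lambda^0\equiv2U_*$.

Split the circle $|z|=\delta$ into the arc $\Gamma$ where $|\arg z|\le\pi/2+\epsilon$ and the remaining arc $\Gamma'$. Define $W_\lambda\in D(\mathcal L_0)$ by
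$$
\widehat{W_\lambda}=\eta\,(\tilde q,\ \tilde v-2e^{-x_3}e_3)\quad\text{on }\Gamma,\qquad W_\lambda=W^0_\lambda\quad\text{on }\Gamma' .
$$
On $\Gamma$ we have $B=B_0+O(k)$, and both $\operatorname{Re}\alpha$ and $|\alpha-k|$ are bounded below. Since $\Xi=(e^{-kx_3}-e^{-\alpha x_3})/(\alpha-k)$, we get
$$
\int_0^\infty\tilde q\,dx_3=B_0+O(k),\qquad \tilde v=\lambda^{-1}B_0(-i\xi/k,1)e^{-kx_3}+O(ke^{-kx_3}+e^{-cx_3}).
$$
By Lemma 9(iv), $W_\lambda-W_\lambda^0$ is bounded in $\mathcal N$ on the whole circle.

Now put
$$
W(t)=\frac1{2\pi i}\oint_{|\lambda-i|=\delta}e^{\lambda t}W_\lambda\,d\lambda .
$$
The residue theorem gives $W(0)\equiv U_*-iV_*$. In particular, $\operatorname{Re}W(0)\equiv U_*$.

On $\Gamma$, Step 1 gives
$$
(\lambda-\mathcal L_0)W_\lambda=F_\lambda:=2U_*-\big(0,\,2(\lambda+A)(q_*e_3)\big).
$$
The function $F_\lambda$ is a polynomial in $\lambda$, and $F_\lambda\equiv2U_*$. Subtracting $\oint e^{\lambda t}F_\lambda\,d\lambda=0$, we obtain
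$$
|W_t-\mathcal L_0W|_{\mathcal N}\lesssim\int_{\Gamma'}|e^{\lambda t}|\,\big|(\lambda-\mathcal L_0)W^0_\lambda-F_\lambda\big|_{\mathcal N}|d\lambda|\lesssim e^{-ct}.\tag{21}
$$

### Step 3. Asymptotics of $W$

The arc $\Gamma'$ contributes $O(e^{-ct})$ to every norm of $W$ used below.

For large $t$, deform $\Gamma$ inside $S_k$. The new path consists of the arc $|z'|=1/t$, two segments of the rays $\arg z'=\pm(\pi/2+\epsilon)$, and two short pieces of $\Gamma'$. If $H$ is analytic on $S_k$ with values in a Banach space and $m\in\mathbb R$, this path gives
$$
\|H(z)\|\le\frac{|\alpha|^m}{k+|z|}\quad\Longrightarrow\quad\Big\|\int_\Gamma e^{zt}H\,dz\Big\|\lesssim\frac{t^{-m/2}e^{-ck^2t}}{1+kt}.\tag{22}
$$
We also use
$$
\int_0^\infty\frac{e^{-ck^2t}\,k\,dk}{(1+kt)^2}\lesssim\frac{\log t}{t^2},\qquad \int_0^\infty\frac{dk}{(1+kt)^2}=\frac1t,\qquad \int_0^\infty\frac{e^{-ck^2t}\,k\,dk}{1+kt}\lesssim t^{-3/2}.\tag{23}
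$$

*Pointwise bounds.* We have $|\Xi|\lesssim|\alpha|^{-1}$ and $|\Phi(0)|\lesssim|B|/k$. So $\tilde q$, $\tilde v$ and their derivatives up to order two are $O(|B|)$, uniformly in $x_3$. By (22) and (23),
$$
\|(q_W,v_W)\|_{W^{2,\infty}}\lesssim(1+t)^{-3/2}.\tag{24}
$$

*Field and velocity.* Young's inequality gives $\|\Xi\|_{L^2_{x_3}}\lesssim|\alpha|^{-1}k^{-1/2}$, and hence $\|\nabla\Xi\|_{L^2_{x_3}}\lesssim|\alpha|^{-1/2}$. By (20), both $\nabla\tilde\psi$ and $i(\tilde v-2e^{-x_3}e_3)$ equal
$$
\frac{\nabla(-k^{-1}e^{-kx_3})}{z+\sigma k}+O_{L^2_{x_3}}\Big(\frac{|\alpha|^{-1/2}+k^{-1/2}|\alpha|}{k+|z|}\Big).
$$
The residue theorem gives
$$
\frac1{2\pi i}\int_\Gamma\frac{e^{zt}}{z+\sigma k}\,dz=e^{-\sigma kt}+O(e^{-ct}).
$$
Since $\hat\Psi_+=-k^{-1}e^{-k(x_3+\sigma t)}$, (22) and (23) yield
$$
\|E_W-e^{it}\nabla\Psi_+\|+\|v_W+ie^{it}\nabla\Psi_+\|\lesssim t^{-3/4}\sqrt{\log t}.\tag{25}
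$$

*Density.* We have $\|\tilde q\|_{L^2_{x_3}}\lesssim|\alpha|^{1/2}/(k+|z|)$. So (22) and (23) give $\|q_W\|\lesssim t^{-5/4}\sqrt{\log t}$.

For the lower bound, fix a large $L$ and consider $L/t\le k\le1/(L\sqrt t)$. Use the path above with $z$ in place of $z'$. On it, $|z|\ge1/t\ge k^2$. With $\alpha_0=\sqrt{z/d}$, we have $|\alpha-\alpha_0|\lesssim(k^2+|z|^2)|z|^{-1/2}$. Together with (20), this gives
$$
\Big\|\tilde q-\frac{\alpha_0e^{-\alpha_0x_3}}{\sigma k}\Big\|_{L^2_{x_3}}\lesssim\frac{|z|^{1/4}}k\Big(\frac{|z|}k+\frac k{|z|^{1/2}}+|z|^{1/2}\Big).
$$
The inverse Laplace transform of $\alpha_0e^{-\alpha_0x_3}$ is
$$
P_t(x_3)=\partial_3^2\Big[\Big(\frac d{\pi t}\Big)^{1/2}e^{-x_3^2/(4dt)}\Big]=t^{-3/2}P_1(x_3/\sqrt t).
$$
Extending the rays to infinity adds only an exponentially small error. So, for large $t$,
$$
\hat q_W=\frac{e^{it}P_t}{\sigma k}+O_{L^2_{x_3}}\big(L^{-1}k^{-1}t^{-5/4}\big).
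$$
The real and imaginary parts of $P_1$ are linearly independent, since $d\notin\mathbb R$. For $L$ large we therefore have $\|\operatorname{Re}\hat q_W\|_{L^2_{x_3}}\gtrsim k^{-1}t^{-5/4}$ on this range of $k$.

The function $\hat q_W$ is radial in $\xi$, so $\operatorname{Re}\hat q_W$ is the transform of $\operatorname{Re}q_W$. The integral of $k^{-2}\,k\,dk$ over the range is $\frac12\log t-2\log L$. Thus
$$
\|\operatorname{Re}q_W\|\asymp t^{-5/4}\sqrt{\log t}.\tag{26}
$$

### Step 4. Conclusion

By (15), (21) and (24), $|W_t-\mathcal LW|_{\mathcal N}\lesssim(1+t)^{-3/2}$. The function $q_*$ decays rapidly and has integral $1$. So Lemma 9 gives
$$
U_0\equiv MU_*\equiv M\operatorname{Re}W(0).
$$
Hence (19) applies to $T(t)U_0-M\operatorname{Re}W(t)$. Also,
$$
\|\nabla\Psi_+(t)\|^2=\frac1{2\pi}\int_0^\infty e^{-2kt\operatorname{Re}\sigma}dk=\frac1{\pi\sqrt{2\mu}\,t}.
$$
With (25), this shows that $|T(t)U_0|=O(t^{-1/2})$.

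Proposition 13 with $\vartheta=\frac12$ now gives $X=O(t^{-1/2})$, $Y=O(t^{-1})$, and
$$
|U-M\operatorname{Re}W|=O(t^{-3/4}),\qquad \|q-M\operatorname{Re}q_W\|=O(t^{-5/4}).
$$
The profile and the energy limit follow from (25), and the density rate follows from (26).

Finally, $\sigma\notin\mathbb R$, so the real and imaginary parts of $\nabla\Psi_+(1)$ are linearly independent. The scaling $\nabla\Psi_+(t,x)=t^{-2}(\nabla\Psi_+)(1,x/t)$ gives the separate lower bounds for $E$ and $u$. ∎

## References

1. H. Liu, J. Wu, H. Zhong, *Global solutions to the compressible Navier–Stokes–Poisson equations in the half-space and exterior domains*, arXiv:2610.15588.
2. H.-L. Li, A. Matsumura, G. Zhang, *Optimal decay rate of the compressible Navier–Stokes–Poisson system in $\mathbb R^3$*, Arch. Ration. Mech. Anal. 196 (2010), 681–713.
3. Y. J. Wang, *Decay of the Navier–Stokes–Poisson equations*, J. Differential Equations 253 (2012), 273–297.
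4. Z. Tan, Y. J. Wang, Y. Wang, *Stability of steady states of the Navier–Stokes–Poisson equations with non-flat doping profile*, SIAM J. Math. Anal. 47 (2015), 179–209.
5. Y. Du, H. Liu, *Stability of steady states of the 3-D Navier–Stokes–Poisson equations with non-flat doping profile in exterior domains*, arXiv:2411.03594; see J. Math. Phys. 66 (2025), 081511.
6. H. Liu, T. Luo, H. Zhong, *Global solutions to compressible Navier–Stokes–Poisson and Euler–Poisson equations of plasma on exterior domains*, J. Differential Equations 269 (2020), 9936–10001.
7. H. Liu, H. Zhong, *Global solutions to the initial boundary problem of 3-D compressible Navier–Stokes–Poisson on bounded domains*, Z. Angew. Math. Phys. 72 (2021), 78.
8. A. Matsumura, T. Nishida, *Initial-boundary value problems for the equations of motion of compressible viscous and heat-conductive fluids*, Comm. Math. Phys. 89 (1983), 445–464.
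9. T. Kobayashi, Y. Shibata, *Decay estimates of solutions for the equations of motion of compressible viscous and heat-conductive gases in an exterior domain in $\mathbb R^3$*, Comm. Math. Phys. 200 (1999), 621–659.
10. G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations*, 2nd ed., Springer, 2011.
11. A. Valli, *Periodic and stationary solutions for compressible Navier–Stokes equations via a stability method*, Ann. Scuola Norm. Sup. Pisa (4) 10 (1983), 607–647.
12. Y. Kagei, S. Kawashima, *Local solvability of an initial boundary value problem for a quasilinear hyperbolic-parabolic system*, J. Hyperbolic Differ. Equ. 3 (2006), 195–232.
13. A. V. Andreev, S. A. Kivelson, B. Spivak, *Hydrodynamic description of transport in strongly correlated electron systems*, Phys. Rev. Lett. 106 (2011), 256804.
14. C. Mascia, K. Zumbrun, *Stability of large-amplitude viscous shock profiles of hyperbolic-parabolic systems*, Arch. Ration. Mech. Anal. 172 (2004), 93–131.
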